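\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{{\mathbb{T}^d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{Maximal $L^q$-regularity for parabolic Hamilton-Jacobi equations\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the maximal $L^q$-regularity theorem of Cirant and Goffi for time-dependent viscous Hamilton-Jacobi equations on the torus. Subtracting finitely many solutions of the heat equation makes the right-hand side bounded. The remainder is then estimated by the maximum principle and an interpolation inequality. No adjoint equation, blow-up argument or Liouville theorem is needed. The proof covers every growth rate $\gamma>1$ and every $q>\max\{1,(d+2)/\gamma'\}$, up to the initial time, and a small variation reaches the critical exponent.
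\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification} 35F21, 35K55, 35B65, 35B50.}\\
{\footnotesize \textbf{Keywords}. Maximal $L^q$-regularity, viscous Hamilton-Jacobi equations, unbounded right-hand side, maximum principle.}

\section{Introduction}

The aim of this note is to give an elementary proof of maximal $L^q$-regularity for the problem
\begin{equation}\label{hj}\tag{HJ}
\begin{cases}
\partial_t u-\Delta u+H(x,Du)=f(x,t)&\text{ in }Q_T=\T\times(0,T),\\
u(x,0)=u_0(x)&\text{ in }\T,
\end{cases}
\end{equation}
where $\T=\R^d/\mathbb{Z}^d$ and $H(x,p)$ grows like $|p|^\gamma$, $\gamma>1$. That is, we want to estimate each of $\partial_tu$, $D^2u$ and $|Du|^\gamma$ in $L^q(Q_T)$ in terms of the data. The scaling of the equation singles out an integrability exponent and a H\"older exponent,
\[
q_c=\frac{d+2}{\gamma'},\qquad \alpha_c=\frac{\gamma-2}{\gamma-1},\qquad\text{where }\gamma'=\frac{\gamma}{\gamma-1}.
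\]

{\bf Known results.} The stationary version of the question is a conjecture of P.-L. Lions, proved in \cite{CGell} by a Bernstein method. For \eqref{hj}, Cirant and Goffi \cite[Theorem 1.1]{CG} obtained maximal regularity when
\begin{equation}\label{range}
q>\begin{cases}
q_c&\text{if }1+\frac{2}{d+2}<\gamma<2,\\[2pt]
(d+2)\frac{\gamma-1}{2}&\text{if }\gamma\ge2.
\end{cases}
\end{equation}
The core of their proof is a set of $L^p$ and H\"older bounds on $u$. These come from the adjoint method of Evans \cite{Evans}, through estimates for a Fokker-Planck equation in Sobolev and Nikol'skii spaces. For $H=h(x,t)|p|^\gamma$ with $\gamma>2$, Cirant \cite{Cirant} proved interior estimates for all $q>q_c$, by combining the adjoint method with blow-up arguments and a Liouville theorem. Building on \cite{Cirant} with a further two-scale blow-up, Kong and Zeng \cite{KZ} recently reached $q=q_c$ for $H=|p|^\gamma$, $\gamma>2$, locally in time. A survey can be found in \cite{Goffi}.

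\smallskip

{\bf Main result.} Throughout, $H\in C(\T\times\R^d)$ is convex in $p$ and, for some $C_H\ge1$,
\begin{equation}\label{H}\tag{$H$}
C_H^{-1}|p|^\gamma-C_H\le H(x,p)\le C_H(|p|^\gamma+1).
\end{equation}
When $\gamma\ge2$, and only then, we also require a nondecreasing function $\mu$ with $\mu(0^+)=0$ such that
\begin{equation}\label{Hmu}\tag{$H_\mu$}
|H(x+\xi,p)-H(x,p)|\le\mu(|\xi|)\,(1+|p|^\gamma).
\end{equation}
The corresponding hypothesis in \cite{CG} is $H(x,p)-H(x+\xi,p)\le C_H|\xi|^\alpha(|D_pH(x,p)|^{\gamma'}+1)$ for a suitable $\alpha\in(0,1)$. It implies \eqref{Hmu} with $\mu(r)=Cr^\alpha$, because convexity and \eqref{H} give $|D_pH|^{\gamma'}\le C(1+|p|^\gamma)$. Moreover, \eqref{range} implies $q>\max\{1,q_c\}$. Hence the following statement contains \cite[Theorem 1.1]{CG}.

\begin{thm}\label{main}
Assume \eqref{H}, and \eqref{Hmu} if $\gamma\ge2$. Let $\max\{1,q_c\}<q<\infty$, and let $u\in W^{2,1}_q(Q_T)$ be a strong solution of \eqref{hj} with
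\[
\|f\|_{L^q(Q_T)}+\|u_0\|_{W^{2-\frac2q,q}(\T)}\le K.
\]
Then
\begin{equation}\label{goal}
\|u\|_{W^{2,1}_q(Q_T)}+\|Du\|_{L^{\gamma q}(Q_T)}\le C,
\end{equation}
where $C$ depends only on $K,q,d,\gamma,C_H,T$ and, if $\gamma\ge2$, on $\mu$.
\end{thm}

The proof has three steps.

\emph{(i) Making the right-hand side bounded.} Subtract from $u$ the solution $w$ of the heat equation with data $f,u_0$. Up to a small multiple of the gradient term, this replaces $f$ by $C(1+|Dw|^\gamma)$, which is more integrable than $f$ because $q>q_c$. After finitely many subtractions we are left with a function $v$ such that
\begin{equation}\label{star}\tag{$\star$}
v(0)=0,\qquad |\partial_tv-\Delta v+H(x,Dv)|\le\eps|Dv|^\gamma+M.
\end{equation}
Here $\eps$ is as small as we like and $M$ is a constant.

\emph{(ii) Bounding the oscillation.} Given $\delta>0$, if $\eps$ is small then $|v(x+h,t)-v(x,t)|\le\delta|h|^{\alpha_c}$ for small $h$. For $\gamma<2$ we have $\alpha_c<0$, so it is enough that $v$ is bounded. For $\gamma\ge2$ we apply the maximum principle to a combination of $v$ and a translate of $v$.

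\emph{(iii) Absorbing the gradient term.} Interpolation gives $\||Dv|^\gamma\|_{L^q}\le C\delta^{\gamma-1}\|D^2v\|_{L^q}+C'$, and the linear estimate closes the argument.

\smallskip

Step (i) is the main point. It removes $f$ before any nonlinear estimate is attempted, and so makes duality unnecessary. The only results we quote are the $L^q$ theory of the heat equation, the parabolic Sobolev embedding and the Hardy-Littlewood maximal theorem.

The strict inequality $q>q_c$ is needed only in step (i), and a variant of that step gives the limiting case. This is a by-product and is not used for Theorem \ref{main}.

\begin{thm}\label{crit}
Assume \eqref{H}, and \eqref{Hmu} if $\gamma\ge2$. Let $q=q_c>1$. There is $\sigma=\sigma(d,\gamma,C_H,T)>0$ with the following property. Let $u\in W^{2,1}_q(Q_T)$ be a strong solution of \eqref{hj}, and suppose that for some $\bar f\in L^\infty(Q_T)$ and $\bar u\in C^\infty(\T)$
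\[
\|f-\bar f\|_{L^q(Q_T)}+\|u_0-\bar u\|_{W^{2-\frac2q,q}(\T)}<\sigma,\qquad \|\bar f\|_{L^\infty(Q_T)}+\|\bar u\|_{C^2(\T)}\le K.
\]
Then \eqref{goal} holds, with $C$ depending on the same quantities as in Theorem \ref{main}.
\end{thm}

By truncation and mollification, a single $K$ works when $|f|^q$ ranges in a bounded equi-integrable family and $u_0$ in a compact subset of $W^{2-2/q,q}(\T)$. For $\gamma>2$ this is a global counterpart of \cite[Theorem 1.1]{KZ}. For $\gamma<2$ it should be compared with \cite[Theorem 1.3]{CG}, where the constant is stated to depend on $u_0$ only through its norm; we do not recover that dependence. Nor do we treat the interior estimates of \cite{Cirant,KZ}, which need no information on $u_0$ beyond a bound on $\|u\|_{L^\infty}$.

\smallskip

{\bf Sources of the ideas.} Step (iii) is the scheme of Amann and Crandall \cite{AC}, which is also the last step in \cite{CG}. The role of $\alpha_c$ and of the improvement of the H\"older seminorm at small scales was identified in \cite{Cirant}, and absorption by means of a small critical seminorm appears in \cite{KZ}. Subtracting linear solutions to leave a better remainder is a familiar device for equations with rough forcing \cite{DD,GP}; we have not found it applied to the present problem. In step (ii), the time-dependent translation is the analogue for $v$ of the bending of the adjoint density in \cite{Cirant}; see also the trajectory arguments in \cite{CC}. Comparing one solution with $(1-\eta)$ times another is a classical way to exploit convexity \cite{BM,DL}.

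\medskip

{\bf Outline.} Section \ref{sec:pre} collects the linear tools and two inequalities for $H$. Steps (i) and (ii) are carried out in Section \ref{sec:bounds}. Section \ref{sec:max} contains step (iii) and the proofs of the theorems. The interpolation inequality is proved in the Appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Function spaces and the heat equation}

Functions on $\T$ are regarded as periodic functions on $\R^d$. We write $\|\cdot\|_s$ for the norm of $L^s(Q_T)$. The space $W^{2,1}_s(Q_T)$ is normed by $\|w\|_s+\|Dw\|_s+\|D^2w\|_s+\|\partial_tw\|_s$, and $C^\infty(\overline{Q_T})$ is dense in it. We set
\[
Pw=\partial_tw-\Delta w,\qquad E[w]=Pw+H(x,Dw),\qquad \W=\bigcap_{s<\infty}W^{2,1}_s(Q_T).
\]
Differential inequalities are understood almost everywhere. For $1<s<\infty$, the following facts are classical \cite[Lemmas II.3.3, II.3.4 and Section IV.9]{LSU}.
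\begin{itemize}
\item[(L1)] The map $w\mapsto(Pw,w(0))$ is an isomorphism of $W^{2,1}_s(Q_T)$ onto $L^s(Q_T)\times W^{2-2/s,s}(\T)$.
\item[(L2)] $\|Dw\|_r\le C\|w\|_{W^{2,1}_s}$ if $\frac1r\ge\frac1s-\frac1{d+2}$, the inequality being strict when $r=\infty$. If $s>d+2$, then $w$ and $Dw$ are continuous on $\overline{Q_T}$.
\end{itemize}
We use the maximum principle in the following form.

\begin{lemma}\label{mp}
Let $y\in W^{2,1}_s(\T\times(t_0,t_1))$, $s>d+2$, satisfy $Py\le A|Dy|^\gamma+B$ with constants $A,B\ge0$. Then $y(x,t)\le\max y(\cdot,t_0)+B(t-t_0)$.
\end{lemma}

\begin{proof}
The number $b=A\sup|Dy|^{\gamma-1}$ is finite. Testing with $z=\big(y-\max y(\cdot,t_0)-B(t-t_0)\big)^+$ gives
\[
\frac12\frac{d}{dt}\int_\T z^2\le\int_\T\big(bz|Dz|-|Dz|^2\big)\le\frac{b^2}4\int_\T z^2 .
\]
Since $z(t_0)=0$, Gronwall's lemma yields $z=0$.
\end{proof}

Fix $0\le\rho\in C_c^\infty(B_1)$ with $\int\rho=1$, and let $\rho_r=r^{-d}\rho(\cdot/r)$. For $\phi\in C(\T)$ put
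\[
\omega_\phi(r)=\sup_{x\in\T,\ |h|\le r}|\phi(x+h)-\phi(x)|.
\]
The derivatives of $\rho$ have zero integral, so with $C=C(d)$
\begin{equation}\label{moll}
|\phi*\rho_r-\phi|\le\omega_\phi(r),\qquad r|D(\phi*\rho_r)|+r^2|\Delta(\phi*\rho_r)|\le C\omega_\phi(r).
\end{equation}

\subsection{Two inequalities for the Hamiltonian}

\begin{lemma}\label{ham}
There are $C_0\ge1$ and $c\in(0,1]$, depending only on $\gamma$ and $C_H$, such that for all $x\in\T$, $p,\xi\in\R^d$, $\theta\in(0,1]$ and $\eta\in(0,\frac12]$,
\begin{gather}
|H(x,p+\xi)-H(x,p)|+\big||p+\xi|^\gamma-|p|^\gamma\big|\le\theta(1+|p|^\gamma)+C_0\theta^{1-\gamma}|\xi|^\gamma,\label{lip}\\
H\big(x,(1-\eta)p+\eta\xi\big)-(1-\eta)H(x,p)\le\eta\big(C_0(1+|\xi|^\gamma)-c|p|^\gamma\big).\label{conv}
\end{gather}
\end{lemma}

\begin{proof}
A convex function bounded in absolute value by $L$ on $B_{2R}$ is $2L/R$-Lipschitz on $B_R$. Hence the left-hand side of \eqref{lip} is at most $C(1+|p|+|\xi|)^{\gamma-1}|\xi|$, and Young's inequality gives \eqref{lip}.

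For $\kappa\in(0,1]$, the point $(1-\eta)p+\eta\xi$ is the convex combination of $p$, $\xi+\kappa p$ and $0$ with weights $1-\eta-\kappa\eta$, $\eta$ and $\kappa\eta$. So the left-hand side of \eqref{conv} is at most $\eta$ times
\[
H(x,\xi+\kappa p)-\kappa H(x,p)+\kappa H(x,0)\le 2^{\gamma-1}C_H\big(|\xi|^\gamma+\kappa^\gamma|p|^\gamma\big)-\kappa C_H^{-1}|p|^\gamma+3C_H .
\]
Take $\kappa^{\gamma-1}=2^{-\gamma}C_H^{-2}$ and $c=\kappa/(2C_H)$.
\end{proof}

\section{Bounds for solutions to HJ equations}\label{sec:bounds}

\subsection{Reduction to a bounded right-hand side}

We first describe a single subtraction. The function $g$ below is assumed bounded only to stay in the class $\W$; no estimate will depend on $\|g\|_\infty$.

\begin{lemma}\label{step}
Let $v\in\W$, with $v(0)$ smooth, satisfy
\[
|E[v]|\le a(1+|Dv|^\gamma)+m+g,
\]
where $a\in[0,1]$ and $m\ge0$ are constants and $0\le g\in L^\infty(Q_T)$. Then there is $w\in\W$, with $w(0)=v(0)$ and $|Pw|\le g$, such that $\tilde v=v-w$ satisfies
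\[
|E[\tilde v]|\le(a+\theta)(1+|D\tilde v|^\gamma)+m+C_0\theta^{1-\gamma}|Dw|^\gamma\qquad\text{for every }\theta\in(0,1].
\]
\end{lemma}

\begin{proof}
Let $G=\max\{-g,\min\{g,E[v]\}\}$, so that $|G|\le g$ and $|E[v]-G|\le a(1+|Dv|^\gamma)+m$. By (L1), the solution of $Pw=G$, $w(0)=v(0)$ belongs to $\W$. We have
\[
E[\tilde v]=(E[v]-G)+H(x,D\tilde v)-H(x,Dv),
\]
and the claim follows from \eqref{lip} with $p=D\tilde v$, $\xi=Dw$.
\end{proof}

\begin{prop}\label{reduce}
Let $\max\{1,q_c\}<q<\infty$ and $\eps\in(0,1]$. Let $u\in\W$, with $u(0)$ smooth, satisfy
\[
|E[u]|\le\frac\eps2(1+|Du|^\gamma)+g,\qquad 0\le g\in L^\infty(Q_T),\qquad \|g\|_q+\|u(0)\|_{W^{2-\frac2q,q}}\le K.
\]
Then there are $M=M(\eps,K,q,d,\gamma,C_H,T)\ge1$ and $v\in\W$ such that \eqref{star} holds and $\|u-v\|_{W^{2,1}_q}\le M$.
\end{prop}

\begin{proof}
The condition $q>q_c$ says that $\nu=\frac{\gamma}{d+2}-\frac{\gamma-1}{q}$ is positive. Fix an integer $N>1/(q\nu)$, and define $q=q_0<q_1<\dots<q_N=\infty$ by $\frac1{q_k}=\frac1q(1-\frac kN)$. For $k<N$,
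\begin{equation}\label{gain}
\frac1{q_{k+1}}>\frac1{q_k}-\nu\ge\gamma\Big(\frac1{q_k}-\frac1{d+2}\Big).
\end{equation}
Starting from $v_0=u$ and $g_0=g$, apply Lemma \ref{step} $N$ times with $m=0$ and $\theta=\eps/(2N)$. We obtain $w_k\in\W$, $v_{k+1}=v_k-w_k$ and $g_{k+1}=C_0\theta^{1-\gamma}|Dw_k|^\gamma\in L^\infty(Q_T)$ such that
\[
|Pw_k|\le g_k,\qquad w_k(0)=v_k(0),\qquad |E[v_k]|\le\Big(\frac\eps2+k\theta\Big)(1+|Dv_k|^\gamma)+g_k .
\]
In particular $v_k(0)=0$ for $k\ge1$. By (L1), and by (L2) together with \eqref{gain},
\[
\|w_0\|_{W^{2,1}_q}\le CK,\qquad \|g_{k+1}\|_{q_{k+1}}\le C\theta^{1-\gamma}\|w_k\|_{W^{2,1}_{q_k}}^\gamma,\qquad \|w_k\|_{W^{2,1}_{q_k}}\le C\|g_k\|_{q_k}\quad(1\le k<N).
\]
By induction, $\|g_N\|_\infty$ and the norms $\|w_k\|_{W^{2,1}_q}$, $k<N$, are bounded in terms of the quantities listed in the statement. Take $v=v_N$.
\end{proof}

\subsection{Bounds on the modulus of continuity}

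In this subsection $v\in\W$ satisfies \eqref{star} with $\eps\le1\le M$, and $\omega(r)=\sup_{t\in[0,T]}\omega_{v(t)}(r)$. By \eqref{H},
\begin{equation}\label{rough}
|Pv|\le(C_H+1)(|Dv|^\gamma+M).
\end{equation}
Lemma \ref{mp} applied to $\pm v$ therefore gives
\begin{equation}\label{sup}
\omega(r)\le2\|v\|_\infty\le2(C_H+1)MT .
\end{equation}
For $\gamma<2$ nothing more is needed. For $\gamma\ge2$ we use the following decay estimate.

\begin{lemma}\label{decay}
Assume \eqref{Hmu}. Let $\eta\in(0,\frac12]$ and $R>0$ satisfy $\eps+\mu(R)\le c\eta/4$, with $c$ as in Lemma \ref{ham}. Then
\[
\omega(\eta R)\le C_1\eta\big(\omega(R)+R^{\alpha_c}\big)+C_1MR^2,\qquad C_1=C_1(d,\gamma,C_H).
\]
\end{lemma}

\begin{proof}
Here $C$ depends only on $d,\gamma,C_H$. Define a slope $\lambda$ and a time $\tau$ by
\[
R\lambda=\omega(R)+R^{\alpha_c},\qquad \tau\lambda^\gamma=R\lambda .
\]
Since $\lambda\ge R^{-1/(\gamma-1)}$, we have $\lambda/R\le\lambda^\gamma$ and $\tau\le R^2$. Fix $|h|\le\eta R$ and $t_1\in(0,T]$, and let $t_0=\max\{t_1-\tau,0\}$. For $t\in[t_0,t_1]$ set
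\[
\zeta(t)=\frac{t-t_1+\tau}{\tau}\,h,\qquad \hat v(x,t)=v(x+\zeta(t),t),\qquad z=v+\frac{\hat v-v}{\eta}.
\]
Then $|\zeta|\le R$, $|\zeta'|\le\eta\lambda^{\gamma-1}$ and $\hat v=(1-\eta)v+\eta z$. Moreover $z(t_0)=v(t_0)$, because either $\zeta(t_0)=0$, or $t_0=0$ and $v(0)=0$.

\smallskip
\textbf{Step 1.} \emph{An inequality for $z$.} We have $P\hat v=(Pv)(x+\zeta,t)+\zeta'\cdot D\hat v$, and by Young's inequality $|\zeta'\cdot D\hat v|\le\frac{c\eta}4|D\hat v|^\gamma+C\eta\lambda^\gamma$. So \eqref{star} and \eqref{Hmu} give
\begin{align*}
-P\hat v&\le H(x,D\hat v)+\tfrac{c\eta}2|D\hat v|^\gamma+C\eta\lambda^\gamma+2M,\\
Pv&\le-H(x,Dv)+\tfrac{c\eta}4|Dv|^\gamma+M .
\end{align*}
Add $1-\eta$ times the second line to the first. Using \eqref{conv} with $p=Dv$, $\xi=Dz$, and $|D\hat v|^\gamma\le|Dv|^\gamma+|Dz|^\gamma$, we find
\[
-\eta Pz\le\eta\Big(C(1+|Dz|^\gamma+\lambda^\gamma)+\big(-c+\tfrac c2+\tfrac c4\big)|Dv|^\gamma\Big)+3M .
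\]
The term in $Dv$ has a favourable sign, hence
\begin{equation}\label{zineq}
-Pz\le C\big(|Dz|^\gamma+\lambda^\gamma+M/\eta\big).
\end{equation}

\textbf{Step 2.} \emph{Comparison.} Let $\psi=v(t_0)*\rho_R$, a function of $x$ alone. By \eqref{moll},
\[
|\psi-v(t_0)|\le R\lambda,\qquad |D\psi|\le C\lambda,\qquad |\Delta\psi|\le C\lambda/R\le C\lambda^\gamma .
\]
Therefore, by \eqref{rough} and \eqref{zineq}, both $y=v-\psi$ and $y=\psi-z$ satisfy
\[
Py\le C\big(|Dy|^\gamma+\lambda^\gamma+M/\eta\big)\quad\text{in }\T\times(t_0,t_1),\qquad y(t_0)\le R\lambda .
\]
Apply Lemma \ref{mp} to each and add the results:
\[
\frac{v(x,t_1)-v(x+h,t_1)}{\eta}=(v-z)(x,t_1)\le2R\lambda+C\tau\Big(\lambda^\gamma+\frac M\eta\Big)\le C\Big(R\lambda+\frac{MR^2}\eta\Big).
\]
As $x$, $t_1$ and $|h|\le\eta R$ are arbitrary, the lemma follows.
\end{proof}

\begin{prop}\label{small}
Assume \eqref{H}, and \eqref{Hmu} if $\gamma\ge2$. For each $\delta>0$ there is $\eps=\eps(\delta,d,\gamma,C_H)\in(0,1]$ such that, for every $M\ge1$ and every $v\in\W$ satisfying \eqref{star},
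\[
\omega(r)\le\delta r^{\alpha_c}\qquad\text{for }0<r\le r_0 .
\]
The radius $r_0\in(0,1]$ depends only on $\delta,M,d,\gamma,C_H,T$ and, if $\gamma\ge2$, on $\mu$.
\end{prop}

\begin{proof}
If $\gamma<2$, then $\alpha_c<0$ and the claim follows from \eqref{sup}, with $\eps=1$.

Let $\gamma\ge2$, so that $0\le\alpha_c<1$. Choose $\eta\in(0,\frac12]$ with $C_1\eta^{1-\alpha_c}\le\min\{\frac12,\frac\delta5\}$, and let $\eps=c\eta/8$. Then choose $R_0\in(0,1]$ with $\mu(R_0)\le c\eta/8$ and $MR_0^{2-\alpha_c}\le\eta$. By Lemma \ref{decay}, the function $\Phi(r)=r^{-\alpha_c}\omega(r)$ satisfies
\[
\Phi(\eta R)\le C_1\eta^{1-\alpha_c}\big(\Phi(R)+2\big)\le\tfrac12\Phi(R)+\tfrac25\delta\qquad\text{for }0<R\le R_0 .
\]
By \eqref{sup}, $\Phi\le A:=2(C_H+1)MT(\eta R_0)^{-\alpha_c}$ on $(\eta R_0,R_0]$. Iterating, $\Phi\le2^{-k}A+\frac45\delta$ on $(\eta^{k+1}R_0,\eta^kR_0]$ for every $k\ge0$. Take $r_0=\eta^kR_0$ with $2^{-k}A\le\delta/5$.
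\end{proof}

\section{Maximal $L^q$-regularity}\label{sec:max}

We begin with the estimate for the remainder. It is essential that $\eps$ does not depend on $M$.

\begin{prop}\label{remainder}
Assume \eqref{H}, and \eqref{Hmu} if $\gamma\ge2$. Let $1<q<\infty$. There is $\eps=\eps(q,d,\gamma,C_H,T)\in(0,1]$ such that every $v\in\W$ satisfying \eqref{star}, with any $M\ge1$, obeys $\|v\|_{W^{2,1}_q}\le C$. Here $C$ depends only on $M,q,d,\gamma,C_H,T$ and, if $\gamma\ge2$, on $\mu$.
\end{prop}

\begin{proof}
Given $\delta>0$, let $\eps$ and $r_0$ be as in Proposition \ref{small}. By (L1), \eqref{rough} and Lemma \ref{interp} applied to $v(t)$ for a.e.\ $t$,
\[
\|v\|_{W^{2,1}_q}\le C\big(\||Dv|^\gamma\|_q+M\big)\le C_2\big(\delta^{\gamma-1}\|D^2v\|_q+\delta^\gamma r_0^{-\gamma'}+M\big),
\]
where $C_2$ depends only on $q,d,\gamma,C_H,T$. Choose $\delta$ so that $C_2\delta^{\gamma-1}=\frac12$, and absorb the first term.
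\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $q\ge q_c$, (L2) gives $\|Du\|_{\gamma q}\le C\|u\|_{W^{2,1}_q}$, so we only need to bound $\|u\|_{W^{2,1}_q}$. The same embedding, \eqref{lip} and (L1) show that $u\mapsto(E[u],u(0))$ is continuous from $W^{2,1}_q(Q_T)$ to $L^q(Q_T)\times W^{2-2/q,q}(\T)$. By density, and replacing $K$ by $K+1$, we may thus assume that $u\in C^\infty(\overline{Q_T})$. Then $f=E[u]$ is bounded.

Take $\eps$ from Proposition \ref{remainder}. Proposition \ref{reduce} with $g=|f|$ provides $M$, and $v\in\W$ satisfying \eqref{star} with $\|u-v\|_{W^{2,1}_q}\le M$. Proposition \ref{remainder} bounds $\|v\|_{W^{2,1}_q}$, and the proof is complete.
\end{proof}

At the critical exponent a subtraction no longer improves integrability, but it makes a small right-hand side smaller.

\begin{proof}[Proof of Theorem \ref{crit}]
The hypothesis on $(f,u_0)$ is an open condition, so as above we may assume that $u$ is smooth. Take $\eps$ from Proposition \ref{remainder}, and let $v_0=u-\bar u$ and $g_0=|f-\bar f|$. By \eqref{lip},
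\[
|E[v_0]|\le\frac\eps4(1+|Dv_0|^\gamma)+m+g_0,\qquad m=m(K,\eps,d,\gamma,C_H).
\]
Apply Lemma \ref{step} repeatedly, with $\theta_k=2^{-k-3}\eps$ at the $k$-th step. We obtain $w_k$, $v_{k+1}=v_k-w_k$ and $g_{k+1}=C_0\theta_k^{1-\gamma}|Dw_k|^\gamma$ such that $\|w_0\|_{W^{2,1}_q}\le C\sigma$ and, for $k\ge1$,
\[
v_k(0)=w_k(0)=0,\qquad |Pw_k|\le g_k,\qquad |E[v_k]|\le\frac\eps2(1+|Dv_k|^\gamma)+m+g_k .
\]
Let $\bar q=\frac12(q+d+2)\in(q,d+2)$. For $s\in\{q,\bar q\}$ put $\frac1{s^*}=\frac1s-\frac1{d+2}$. Since $\gamma'q=d+2$, H\"older's inequality gives $\||Dw_k|^\gamma\|_s\le\|Dw_k\|_{\gamma q}^{\gamma-1}\|Dw_k\|_{s^*}$. Hence, by (L1) and (L2),
\[
\|w_{k+1}\|_{W^{2,1}_s}\le C\|g_{k+1}\|_s\le C_3\big(2^k\|w_k\|_{W^{2,1}_q}\big)^{\gamma-1}\|w_k\|_{W^{2,1}_s},\qquad C_3=C_3(d,\gamma,C_H,T).
\]
Fix $\sigma$ so small that $C_3\|w_0\|_{W^{2,1}_q}^{\gamma-1}\le\frac12$. By induction, $\|w_k\|_{W^{2,1}_s}\le2^{-k}\|w_0\|_{W^{2,1}_s}$ for both values of $s$, and so $\|g_k\|_{\bar q}\to0$.

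Pick $k\ge1$ with $\|g_k\|_{\bar q}\le1$. This index depends on $u$, but the bound $\|u-v_k\|_{W^{2,1}_q}\le C(K+\sigma)$ does not. As $\bar q>q_c$, Proposition \ref{reduce} applies to $v_k$ with exponent $\bar q$ and $g=m+g_k$. It gives $v\in\W$ satisfying \eqref{star} and $\|v_k-v\|_{W^{2,1}_{\bar q}}\le M$, with $M=M(K,d,\gamma,C_H,T)$. Proposition \ref{remainder} concludes the proof.
\end{proof}

\appendix
\section{An interpolation inequality}

The next lemma is a form of Nirenberg's inequality \cite{Nir}. We include the pointwise proof by maximal functions, which follows \cite{Hedberg,MS}.

\begin{lemma}\label{interp}
Let $1<q<\infty$, $\gamma>1$, $\delta>0$ and $r_0\in(0,1]$. If $\phi\in C^1(\T)\cap W^{2,q}(\T)$ satisfies $\omega_\phi(r)\le\delta r^{\alpha_c}$ for $0<r\le r_0$, then
\[
\||D\phi|^\gamma\|_{L^q(\T)}\le C\big(\delta^{\gamma-1}\|D^2\phi\|_{L^q(\T)}+\delta^\gamma r_0^{-\gamma'}\big),\qquad C=C(q,d,\gamma).
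\]
\end{lemma}

\begin{proof}
Let $\mathcal M(x)=\sup_{0<s\le1}|B_s|^{-1}\int_{B_s(x)}|D^2\phi|$. For $0<s\le1$,
\[
|\partial_s(D\phi*\rho_s)(x)|=\Big|\int D^2\phi(x-sy)\,y\,\rho(y)\,dy\Big|\le C\mathcal M(x).
\]
Integrating over $s\in(0,r)$ and using \eqref{moll}, we get, with $A=A(d)$,
\[
|D\phi(x)|\le Ar\mathcal M(x)+A\delta r^{-\frac1{\gamma-1}}\qquad\text{for }0<r\le r_0 .
\]
If $|D\phi(x)|>2A\delta r_0^{-1/(\gamma-1)}$, we may take $r=(2A\delta/|D\phi(x)|)^{\gamma-1}$, for which the last term equals $\frac12|D\phi(x)|$. Thus in all cases
\[
|D\phi(x)|^\gamma\le2A(2A\delta)^{\gamma-1}\mathcal M(x)+(2A\delta)^\gamma r_0^{-\gamma'} .
\]
It remains to use the maximal theorem, $\|\mathcal M\|_{L^q(\T)}\le C\|D^2\phi\|_{L^q(\T)}$ \cite[Chapter I, Theorem 1]{Stein}.
\end{proof}

\end{document}
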